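# The threshold for left-orderability of random groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a random group with a fixed number of generators and $k$ relators of length $\ell\to\infty$, we locate the threshold for left-orderability at $k=\ell^{1+o(1)}$. With at most $\ell^{1-\epsilon}$ relators the group is left-orderable. With at least $C\ell$ relators, each of its actions on the line or the circle has image of order at most two. The same threshold therefore governs faithful actions on the circle.

The starting point is the method by which Clement and Mackay found the threshold for property FA.

## 1. Introduction

Gromov's random groups [Gro93] become more rigid as relators are added, and one would like to know how many relators it takes to destroy each kind of action. The threshold is now known for isometric actions on Hilbert space [Opp26], and for actions on trees in the $\ell$-gonal model [CM25]. Here we find it for actions on the line and the circle. Orlef [Orl17] showed that exponentially many relators rule out left-orderability. We show that the change happens much earlier, when the number of relators is about their length.

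### 1.1. Main results

**Definition 1.1.** Fix a set $S$ of $m\ge2$ generators. A random group in $\mathcal G(m,\ell,k)$ is $G=\langle S\mid R\rangle$, where $R$ consists of $k=k(\ell)$ independent, uniformly random, cyclically reduced words of length $\ell$. A property holds *asymptotically almost surely* (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$.

Constant $k$ gives the few-relator model, and $k=\lfloor(2m-1)^{d\ell}\rfloor$ gives the density model.

**Definition 1.2.** A group is *left-orderable* if it has a total order invariant under left multiplication.

For a countable group, this is equivalent to acting faithfully on $\mathbb R$ by increasing homeomorphisms [DNR14].

**Theorem 1.3.** *Fix $m\ge2$. There is $C>0$ such that for $G\in\mathcal G(m,\ell,k)$:*

1. *if $k\le\ell^{1-\epsilon}$ for some fixed $\epsilon>0$, then a.a.s. $G$ is left-orderable;*
2. *if $k\ge C\ell$, then a.a.s. every action of $G$ by homeomorphisms of the line or the circle has image of order at most two.*

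The order two is needed, since $G$ maps onto $\mathbb Z/2\mathbb Z$ when $\ell$ is even.

**Corollary 1.4.** *Let $k=\lfloor\ell^\theta\rfloor$. Each of the following holds a.a.s. if $0\le\theta<1$, and fails a.a.s. if $\theta>1$:*

- *$G$ is left-orderable;*
- *$G$ has a non-trivial left-orderable quotient;*
- *$G$ acts faithfully on the circle;*
- *$G$ acts on the circle with infinite image.*

*Proof.* A.a.s. $G$ is an infinite small cancellation group [Oll05]. Actions on the line extend to the circle, and left-orderable groups are torsion-free. Now apply Theorem 1.3. ∎

### 1.2. Further context and remarks

The closest earlier result is Orlef's theorem that at any positive density there is a.a.s. no non-trivial left-orderable quotient [Orl17]. It uses the automata of Dahmani–Guirardel–Przytycki [DGP11]. Theorem 1.3(2) lowers the number of relators from exponential to linear, covers the circle, and by part (1) has the best possible exponent. We do not decide what happens between $\ell^{1-o(1)}$ and $C\ell$.

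Clement and Mackay [CM25], following [DGP11], put a hypothetical action in a balanced position and keep only finitely much information about it. This information specifies a large set of words that act non-trivially, and a union bound puts a relator in every such set. We prove part (2) in this way. Balance comes from the zero-drift coordinates of Deroin–Kleptsyn–Navas–Parwani [DKNP13], and the information kept is the action rounded to a grid with $O(\ell)$ cells.

Part (1) shows that this count loses almost nothing. As in [CM25], we read the relators in reduced form for a splitting and sort the pieces into types. We then build an action with nearly $\ell$ adjustable cells, and reserve a few cells for each relator.

Several ingredients have precedents. The splitting is that of Magnus and Moldavanskii [LS77]. Our ordered cycles resemble the stackings of Louder–Wilton [LW17], and our use of one free edge in each strip recalls Li's laminar branched surfaces [Li02]. Section 4 uses coalescing walks and their duals, as in [TW98], and discrete forms of the Brownian net and its relevant points [SS08, SSS09]. We prove what we need about these objects.

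### Outline of paper

Section 2 gives a criterion for left-orderability. Sections 3–5 verify it, proving Theorem 1.3(1). Section 6 proves Theorem 1.3(2) and can be read independently.

Throughout, $F$ is the free group on $S$ and actions are on the right. Constants $c,C>0$ depend only on $m$ and may change. An event holds *w.o.p.* if it fails with probability smaller than every power of $1/\ell$. A random reduced word is cyclically reduced with probability at least $1/2$.

## 2. Ordered cycles

Fix a basis of a free group. An *ordered graph* is a countable totally ordered set with a strictly increasing partial map $x\mapsto xs$ for each basis element $s$. We regard $x\to xs$ as an edge labelled $s$.

**Lemma 2.1.** *By attaching trees, any ordered graph can be completed to an order-preserving action of the free group.*

*Proof.* Suppose $xs$ is undefined, where $s$ is a basis element or its inverse. Insert a new point $xs$ above all $ys$ with $y<x$ and below all $ys$ with $y>x$. Repeat countably often, treating every pair $(x,s)$. ∎

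Applied to one vertex with loops, this gives an invariant order on the cosets of any subgroup generated by part of the basis.

Put $\kappa=\lceil5\log\ell\rceil$. If $k\le\ell$, then a.a.s. every generator occurs in $R$, and:

**(SC)** No word of length $\kappa$ occurs in two different places in the cyclic words $R^{\pm1}$.

Indeed, there are $O(\ell^4)$ pairs of places, and each pair agrees with probability $O(\ell^{-5})$.

**Definition 2.2.** A *gated system* is an ordered graph $\Gamma$ which is a disjoint union of embedded cycles $\beta_j=\beta^r_j$ reading $r$, for $r\in R$ and $j\in\mathbb Z$, with the following properties.

- For each position $i$ of $r$, the sequence $\beta_j(i)$ is increasing in $j$, and is unbounded above and below in $\Gamma$.
- Each $r$ has two disjoint subpaths of $4\kappa+1$ letters, its *gates*. No vertex of $\Gamma$ lies strictly between $\beta_j(i)$ and $\beta_{j+1}(i)$ if $j$ is even and $i$ is a vertex of the first gate, or if $j$ is odd and $i$ is a vertex of the second.

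The middle letter of a gate is its *pivot*.

**Proposition 2.3.** *Suppose that every generator occurs in $R$, that (SC) holds, and that there is a gated system. Then $G$ acts freely on a totally ordered set, preserving the order.*

**Proposition 2.4.** *If $k\le\ell^{1-\epsilon}$, then a.a.s. there is a gated system.*

*Proof of Theorem 1.3(1).* By the two propositions, $G$ a.a.s. has a free ordered orbit. This gives a right-invariant order, and inversion gives a left-invariant one. ∎

Proposition 2.4 is proved in Section 5.

*Proof of Proposition 2.3.* Call the region between $\beta_j$ and $\beta_{j+1}$ a *strip*. It is empty along one gate. Reading from an end of this gate gives a *half-gate* $\alpha$: a word $u_\alpha$ of length $2\kappa$, followed by the pivot letter $s_\alpha$. Let $\bar\alpha$ be the opposite half-gate. Let $V_\alpha$ be the word joining the ends of $s_\alpha$ the other way round the relator. It begins with $u_\alpha^{-1}$.

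*Step 1: the ordered set.* In each strip, identify the two boundary cycles at the interior vertices of its gate. Let $I_\alpha$ be the closed interval between the two boundary vertices at the start of $\alpha$. The first letter $b_\alpha$ of $u_\alpha$ now sends both endpoints to one vertex $g_\alpha$.

Run the procedure of Lemma 2.1, except that $b_\alpha$ sends every point of $I_\alpha$, old or new, to $g_\alpha$. No new point lies beyond $\Gamma$, because the edges with any given label are unbounded. After deleting these collapsing edges and the pivot edges, the component $\mathcal T_\alpha$ of $g_\alpha$ is a tree.

Let $X$ be the lexicographically ordered set of finite sequences of points in which each entry in a tree $\mathcal T_\alpha$ is followed by an entry in $I_\alpha$, and only the last entry lies in no such tree. Letters act on the first entry, with two exceptions.

- The letter $b_\alpha$ puts $g_\alpha$ in front of any sequence starting in $I_\alpha$, and $b_\alpha^{-1}$ removes it.
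- The sequences starting at the last vertex of $u_\alpha$ form a closed interval $J_\alpha$. We define $s_\alpha$ only on its endpoints, which go to those of $J_{\bar\alpha}$.

Then $X$ is an ordered graph obtained from $\Gamma$ by attaching trees. The only missing edges are the $s_\alpha$-edges at interior points of $J_\alpha$. The *history* of $x$ is the label of the geodesic from $\Gamma$ to $x$, and $|x|$ is its length. By construction, the history of an interior point of $J_\alpha$ ends with $u_\alpha$.

*Step 2: the missing edges.* For interior $x\in J_\alpha$ we define $xs_\alpha=xV_\alpha$, by induction on $|x|$. Say that the path reading $V_\alpha$ from $x$ makes a *call* when it needs a missing edge, say $s_{\alpha'}$ at $y\in J_{\alpha'}$. We show that there is at most one call, that $|y|<|x|$, and that the path ends in the interior of $J_{\bar\alpha}$.

As long as it is defined, the path stays strictly inside the strip of $\alpha$, by monotonicity. So a call cannot occur at the pivot position of $\alpha'$ in the same relator. Otherwise $\alpha$ and $\alpha'$ would belong to the same strip, whereas $V_\alpha$ omits that strip's pivot. By (SC), then, $V_\alpha$ agrees with the gate of $\alpha'$ for fewer than $\kappa$ letters on each side of a call.

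The first $2\kappa$ steps move towards $\Gamma$. Once a reduced path moves away from $\Gamma$, it keeps doing so. The steps away from $\Gamma$ before the first call spell the end of the history of $y$, so there are fewer than $\kappa$ of them. Hence $|y|<|x|$, and by induction the call returns an interior point $y'\in J_{\bar\alpha'}$.

Suppose there is a second call, at $y''\in J_{\alpha''}$. In between, the path retraces $e$ letters of the history of $y'$ and then adds $f$ letters. As before, $e,f<\kappa$. So $u_{\bar\alpha'}$ and $u_{\alpha''}$ overlap in at least $\kappa$ letters. By (SC) they lie in the same relator, with the same direction and with pivots $|e-f|$ apart. Thus the pivots coincide and $e=f$. This makes $V_\alpha$ backtrack, which is impossible.

The path therefore ends, and it ends inside the strip, in $J_{\bar\alpha}$. Reversing it shows, by induction on $|x|$, that $xs_\alpha s_{\bar\alpha}=x$. Comparing two paths step by step shows, by the same induction, that $s_\alpha$ is increasing on $J_\alpha$. So $F$ acts on $X$ preserving the order.

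*Step 3: the action.* A path reading a relator is either a cycle of $\Gamma$ or lies inside a strip. In the second case it crosses the pivot of that strip, and it is closed by Step 2. So the action factors through $G$.

Fill all these closed paths with $2$-cells, obtaining a cover of the presentation complex. The edges added in Step 2 correspond bijectively to the cells not bounded by cycles of $\Gamma$. Give an added edge from $x$ to $x'$ the rank $|x|+|x'|$. Its cell contains it once. By Step 2, applied from both ends, any other added edge in that cell has smaller rank.

We may therefore remove these edges and cells without changing fundamental groups. What remains is a disjoint union of discs with trees attached. Hence all stabilizers are trivial. ∎

## 3. Corners and boxes

In Sections 3–5 we assume, as we may, that $\epsilon<1/10$. Put
$$\gamma=\epsilon/8,\qquad N=\lceil\log^2\ell\rceil,\qquad B=\lfloor\ell^{1/2-\gamma}\rfloor .$$

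Pick distinct $t,a\in S$, and let $L$ be the free group on $S\setminus\{t\}$. Write $y_i=t^iyt^{-i}$ and $L_i=t^iLt^{-i}$. Then $F$ is an HNN extension of
$$A=L_0*\dots*L_N,$$
with edge groups $C_+=L_0*\dots*L_{N-1}$ and $C_-=tC_+t^{-1}$.

Reduced forms for this splitting are found as follows. The *height* of a letter of $L$ in a reduced word is the exponent sum of $t$ before it. Follow these letters with a *window* $[W,W+N]$, moved only as much as is needed to contain the current height. Replace a letter $y$ of height $H$ by $y_{H-W}$, delete the old letters $t^{\pm1}$, and record a move of the window by $j$ as $t^j$.

Up to powers of $t$ at the two ends, this does not change the element. The result is reduced, since an upward move is followed by a letter of $L_N$ and a downward move by a letter of $L_0$. The window forgets its initial position once two heights differ by more than $N$. A cyclic word in which this happens thus has a canonical reduced form.

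In a reduced form, $g\in A$ is a *peak* if it appears as $tgt^{-1}$, and a *valley* if it appears as $t^{-1}gt$. These are the *corners*. The *core* $w$ of a peak runs from its first to its last letter in $L_N$, so $g\in wC_+$. Cores of valleys are defined using $L_0$. We identify a core with the subword that spells it.

Given an invariant order on $C_+\backslash A$ with base point $p$, a peak has *sign* $+1$ if $pg>p$, and $-1$ otherwise. Valleys get signs from orders on $C_-\backslash A$. The sign depends only on the core, and inverting the core reverses it.

In an infinite random reduced word, the maximal subwords in $\langle t\rangle$ and in $L$ are independent. The exponents of $t$ are symmetric with geometric tails. This has two consequences.

First, by the central limit theorem, any $N^2$ consecutive letters contain a rise and then a fall of more than $N$ with probability at least $c$. So the distance between successive corners exceeds $jN^2$ with probability at most $Ce^{-cj}$.

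Second, by the Markov property the cores of successive peaks are independent, with a common law $\lambda$. A peak starts at an upward move after which the height next leaves the window at the bottom. Its core ends at the last visit to the top, and each visit is the last with conditional probability at least $1/2$. Hence
$$\lambda(w)=c_N(2m-1)^{-|w|},\qquad c_N\ge c. \tag{3.1}$$
Here $w$ ranges over reduced words whose first and last letters are letters of $L$ of height $0$, and whose heights all lie in $[-N,0]$.

A *descent* is a reduced word $u'$ of $t$-exponent sum $-N$ whose heights all lie in $(-N,0)$. It gives an element $u=t^Nu'$ of $A'=L_1*\dots*L_{N-1}$. By gambler's ruin,
$$\sum_{u'}(2m-1)^{-|u'|}\ge c/N,$$
and descents longer than $N^3$ contribute at most $Ce^{-cN}$. So the descents of some one length, which is at least $N$, have total weight at least $cN^{-4}$. Let $\mathcal D\subset A'$ be the corresponding set. Its size exceeds every power of $\ell$.

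We now build an ordered $A$-set $Y$. Start with a point $p$ fixed by $C_+$. Above it put a free ordered $A'$-orbit $qA'$, and set $pa_N=q$. Insert new points $z_0<\dots<z_{2B}$, fixed by $a=a_0$, so that the intervals $(z_{j-1},z_j)$ contain equally many points of $q\mathcal D$ and together contain at least half of them. These intervals are the *boxes*. Complete using Lemma 2.1. The stabilizer of $p$ is then exactly $C_+$, and the resulting signs of peaks are the *default* ones.

We will declare $B$ of the boxes *active*. A core is *special* if it equals
$$(a_N\,u\,a\,v^{-1}a_N^{-1})^{\pm1},$$
where $u,v\in\mathcal D$ and $qu,qv$ lie in the same active box. To *alter* this box, delete the $a$-edges inside it and add one $a$-edge from $qu$, leading either to $qv$ or to a new point adjacent to $qv$. Then complete again. In this way we can make the core fix $p$, or move $p$ in either direction.

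The *upper path* of a core starts at $p$ and follows the edges of $Y$, except that on reading $a^{\pm1}$ inside an active box it jumps to the top endpoint of the box. The *lower path* is defined likewise. After any alterations, the true path lies between these two, by monotonicity.

Call a peak with core $w$ *determined* if, for each of $w$ and $w^{-1}$, the upper and lower paths end on the same side of $p$. Such a peak keeps its default sign under all alterations. Special peaks are undetermined. All valleys count as determined.

**Lemma 3.1.** *The active boxes can be chosen so that*
$$\lambda(\text{special})\ge\ell^{-o(1)}/B,\qquad \lambda(\text{undetermined})\le\ell^{o(1)}/B .$$

*Proof.* For any choice, (3.1) gives $\lambda(\text{special})\ge cN^{-8}/B$.

Write a core as $s_1\cdots s_h$ in the basis of $A$, and put $y_i^*=p(s_{i+1}\cdots s_h)^{-1}$. By (3.1), given a prefix ending with $s_i=a^{\pm1}$, the point $y_i^*$ has a law $\nu_\pm$ that depends only on the exponent. At least $B$ boxes have mass at most $2/B$ for both laws. Make $B$ of these active.

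Suppose the default sign is negative but the upper path ends above $p$. The upper path starts below $y_0^*$. It never equals $y_i^*$, since after its first jump it lies outside the orbit of $p$. So it overtakes $y_i^*$ at a jump, and $y_i^*$ lies in the box where that jump occurs. This box is determined by the prefix. The probability is therefore at most $(2/B)\,\mathbb E_\lambda|w|\le CN^2/B$. The other cases are symmetric. ∎

In a relator we may invert any core, or replace one special core by another. These operations preserve the length, cyclic reducedness and the window. The class of the relator under them is its *skeleton*. Given the skeleton, the cores are independent. A special core is uniform among all special cores, and any other core is uniform on a pair $\{w,w^{-1}\}$.

**Lemma 3.2.** *W.o.p. the skeleton of a relator has the following properties.*

1. *There are $\ell^{1-o(1)}$ corners, and each core has length $\ell^{o(1)}$.*
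2. *Any $i$ consecutive corners include at most $\ell^{o(1)}(1+i/B)$ undetermined ones.*
3. *Any run of a third of the corners includes at least $\ell^{1-o(1)}/B$ special ones.*

*Proof.* Each cyclic shift of the relator has density at most $2$ with respect to the first $\ell$ letters of an infinite random reduced word. W.o.p. the two have the same corners away from the first and last $N^4$ letters. For the infinite word, the claims follow from the tail bound above, Lemma 3.1 and Chernoff's inequality. Take a union bound over shifts and runs. ∎

## 4. Coalescing paths

Condition on skeletons satisfying Lemma 3.2. Let $P$ be the largest power of $2$ below $\ell^{1/2-2\gamma}$, and put $T=\lceil P^2\log^5\ell\rceil$.

Fix an invariant order on $C_-\backslash A$. Choose $P$-periodic signs $\omega_x$, for odd $x\in\mathbb Z$, forming a de Bruijn cycle. Thus $x$ modulo $P$ is determined by the $\log_2(P/2)$ consecutive signs starting at $x$.

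Number the corners of a relator cyclically by *times* $\tau$, with peaks at even times. At time $\tau$, each *site* $x\in\mathbb Z$ of the same parity as $\tau$ carries an arrow to $x+1$ or $x-1$. The *default* arrow is given by the default sign at a peak, and by $\omega_x$ times the sign at a valley.

A *configuration* is a $P$-periodic choice of arrows which agrees with the default at determined times. Following the arrows gives *paths*, which may merge but cannot cross. A *point* is a pair $(x,\tau)$, with $x$ taken modulo $P$. A point with $\tau$ undetermined is *relevant* if both of the following hold.

- In some configuration, a path starting at time $\tau-T$ passes through it.
- In some configuration, the paths starting from $x\pm1$ at time $\tau+1$ have not met after $T$ steps.

A relevant point *touches* the pair (site $x$, box $j$) if the path of its core from $p$ in $Y$ uses an $a$-edge in the active box $j$. It touches at most $\ell^{o(1)}$ pairs, and exactly one if it is special. A special relevant point is *private* if no other relevant point, of any relator, touches its pair.

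**Proposition 4.1.** *W.o.p., for each relator one can select two private points $(x_1,\tau_1)$ and $(x_2,\tau_2)$, with $x_1,x_2\in\mathbb Z$, and choose arrows at its other private points, so that the following holds. In every configuration that has these arrows, and has default arrows at the non-private relevant points,*
$$\begin{aligned}x_1-1&\mapsto x_2,& x_1+1&\mapsto x_2+P&&\text{from time }\tau_1+1\text{ to time }\tau_2,\\ x_2-1&\mapsto x_1-P,& x_2+1&\mapsto x_1&&\text{from time }\tau_2+1\text{ to time }\tau_1.\end{aligned}\tag{4.1}$$

We need three lemmas.

**Lemma 4.2.** *Let $1\le i\le2T$. Each of the following has probability at most $\ell^{o(1)}/\min(\sqrt i,P)$.*

1. *In some configuration, the paths from two given sites at distance $2$ have not met after $i$ steps.*
2. *In some configuration, a path started $i$ steps earlier arrives at a given site.*

*Moreover, w.o.p. any $T$ consecutive steps of the default configuration send all sites to one residue modulo $P$.*

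*Proof.* For (1), let the left path go left, and the right path go right, at every undetermined time. It suffices to bound the probability that their distance $D$ stays positive. It increases by $2$ at undetermined times. At other times it stays constant or changes by a fair $\pm2$.

While $D\in(0,P)$ is constant, the pair moves as a simple random walk. By the choice of $\omega$, it reaches sites with different signs within $C\log^2\ell$ steps with probability at least $1/2$, and then $D$ changes. Observed at its changes, $D$ dominates a simple random walk. Hence for even $K\le P$, w.o.p. the exit time $\sigma_K$ from $(0,K)$ is at most $K^2\log^5\ell$.

The same argument applies to default paths, for which the distances $0$ and $P$ are permanent. Applying it to all neighbouring pairs proves the last assertion.

Let $p_K$ be the probability that $D$ reaches $K$ before $0$ within $T$ steps, and put $Q=\max_{K\le P}Kp_K$. Take $K$ as large as possible subject to $K\le P$ and $K^2\log^5\ell\le i$. The exit time bound shows that $D$ survives $i$ steps with probability at most $\ell^{o(1)}Q/\min(\sqrt i,P)$. (For smaller $i$ this is trivial.) Optional stopping gives
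$$Kp_K\le2+2\sum_{\tau\le T\text{ undetermined}}\mathbb P(\sigma_K\ge\tau).$$
Group these times into runs of length $B$ and use Lemma 3.2(2). This yields
$$Q\le\ell^{o(1)}+\ell^{o(1)}Q\sum_{1\le j\le T/B}(jB)^{-1/2}\le\ell^{o(1)}+\ell^{-\gamma+o(1)}Q .$$
So $Q\le\ell^{o(1)}$, proving (1).

For (2), use dual paths. If the arrow at $(y,\tau)$ is $\delta$, a dual path steps from $y$ at time $\tau+1$ back to $y-\delta$ at time $\tau$. Dual paths do not cross paths. So if a path arrives at $x$, the dual paths from $x\pm1$ have not met. Dual paths are the paths of the reversed sequence of inverted cores, and (1) applies to them. ∎

Call a time interval *rigid* if all configurations give the same map of sites across it, and this map takes only one value modulo $P$.

**Lemma 4.3.** *W.o.p. each relator has two rigid intervals, of lengths between $T$ and $2T$, separated on both sides by at least a third of the corners.*

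*Proof.* Consider an interval of such a length whose ends are at distance at least $\ell^{1/4}$ from all undetermined times. Suppose some configuration gives a different map from the default one. Changing the arrows one time after another, we find an undetermined point which is reachable from the start, and whose two successors have not met by the end in some configuration.

These two events are independent, and there are $P/2$ sites. Let $d_\tau$ be the distance from $\tau$ to the nearer end. By Lemmas 4.2 and 3.2(2), the probability is at most
$$\sum_{\tau\text{ undetermined}}\frac{\ell^{o(1)}}{\min(\sqrt{d_\tau},P)}\le\ell^{o(1)}\Big(\ell^{-1/8}+\frac{\sqrt T}{B}+\frac{T}{BP}\Big)=o(1).$$
So the interval is rigid with probability at least $1/2$. By Lemma 3.2 there are $\lceil\log^2\ell\rceil$ disjoint candidates near each of two opposite times. They are rigid independently. ∎

Divide the times of each relator into *blocks* of lengths between $T$ and $2T$. There are at most $\ell^{4\gamma+o(1)}$ blocks. A block is *clean* if all its special relevant points are private.

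**Lemma 4.4.** *W.o.p. each relator has at most $\ell^{2\gamma+o(1)}$ blocks that are not clean.*

*Proof.* We use Chernoff's inequality in this form: independent variables in $[0,b]$ whose means total at most $\mu$ have sum at most $2\mu+b\log^2\ell$ w.o.p. The same holds for an adapted sequence whose conditional means total at most $\mu$. Relevance in a block depends only on that block and its neighbours, so the blocks split into boundedly many independent families.

By Lemma 4.2, an undetermined point is relevant with probability at most $\ell^{o(1)}/P^2$. A block has at most $\ell^{1/2-3\gamma+o(1)}$ undetermined times. Over all relators, the expected number of relevant points at a given site is at most
$$\frac{k\,\ell^{1+o(1)}}{BP^2}\le\ell^{1/2-3\gamma+o(1)}.$$
So w.o.p. at most $B\ell^{-2\gamma+o(1)}$ touches occur at each site.

The expected number of relevant points in a block is at most $\ell^{-\gamma+o(1)}$. Call a block *heavy* if it has more than $\ell^\gamma$ of them. By Markov's and Chernoff's inequalities, w.o.p. each relator has at most $\ell^{2\gamma+o(1)}$ heavy blocks, and at most $\ell^{3\gamma+o(1)}$ relevant points in its other blocks.

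None of these counts depends on the values of the special cores. Condition on everything else, so that the boxes of the special cores are independent and uniform. Fix a relator. Reveal first all special cores outside its non-heavy blocks, and then the rest one at a time.

Say that a newly revealed core *collides* if one of its relevant points touches a pair already touched. Each point does so with conditional probability at most $\ell^{-2\gamma+o(1)}$. So w.o.p. there are at most $\ell^{\gamma+o(1)}$ collisions. Each destroys the privacy of at most $2\ell^\gamma$ points, which proves the lemma. ∎

*Proof of Proposition 4.1.* Let $\Phi^\pm$ be the configuration with arrow $\pm1$ at all special times and default arrows otherwise. By Azuma's inequality and a union bound, w.o.p. the following hold.

- Over any run of times, a path of $\Phi^\pm$ moves by $\pm$ the number of special times, up to an error $\ell^{1/2+o(1)}$.
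- Within a block, any path of any configuration moves by at most $P\ell^{o(1)}$.

For the second statement, it suffices to consider the paths that always go left, or always go right, at undetermined times.

Let $I_1,I_2$ be the rigid intervals, with output sites $\xi_1,\xi_2\in[0,P)$ modulo $P$. In a configuration $\Phi$, the path from $\xi_1$ at the end of $I_1$ reaches a site
$$\xi_2+P\cdot\operatorname{ind}(\Phi)$$
at the end of $I_2$.

This index depends only on the arrows at relevant points between $I_1$ and $I_2$. To see this, pass from one configuration to another by changing the arrows one time after another. If the index changes, the path meets a changed arrow whose two successors are still apart at the end of $I_2$. The path also extends back through $I_1$. So that point is relevant.

By monotonicity and periodicity, turning one arrow from $-1$ to $+1$ raises the index by $0$ or $1$. For the same reason, changing all the arrows in one block changes the index by at most $\ell^{o(1)}$.

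By Lemma 3.2(3),
$$\pm\operatorname{ind}(\Phi^\pm)\ge\ell^{3\gamma-o(1)}-\ell^{2\gamma+o(1)}.$$
Let $\Psi^\pm$ have arrow $\pm1$ at private points and default arrows otherwise. It agrees with $\Phi^\pm$ at all relevant points in clean blocks. Lemma 4.4 therefore gives $\operatorname{ind}(\Psi^-)\le-1$ and $\operatorname{ind}(\Psi^+)\ge1$.

Turn the private arrows between $I_1$ and $I_2$ from $-1$ to $+1$, one at a time, and stop at the point $(x_1,\tau_1)$ which takes the index from $0$ to $1$. In any configuration with these choices and with default arrows at the non-private relevant points, the index is $0$ or $1$ according to the arrow at this point. So the path from $\xi_1$ passes through it, and we take $x_1$ to be its position there. Moreover $x_1-1$ leads to $\xi_2$, and $x_1+1$ leads to $\xi_2+P$.

Do the same from $I_2$ to $I_1$, stopping where the index goes from $-1$ to $0$. Then $\xi_2$ leads to $x_2$, while $x_2-1$ and $x_2+1$ lead to $\xi_1-P$ and $\xi_1$. Together these statements give (4.1). ∎

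## 5. Orderability

Assume (SC) and the conclusion of Proposition 4.1. Call the peaks at the selected times $\tau_1,\tau_2$ the *ears* of the relator.

For even $x$, form $Y_x$ from $Y$ by altering the box of every private point at site $x$. At a selected point we make the core a loop at $p$. At any other private point we give the core its chosen sign. Order $C_+\backslash A$ by comparing images in $Y_x$, breaking ties by the default order. For odd $x$, give $C_-\backslash A$ the order fixed in Section 4, reversed if $\omega_x=-1$. These data are $P$-periodic in $x$.

The signs in these orders form a configuration for each relator. A non-private relevant point touches no altered box, so it keeps its default sign. Hence (4.1) holds.

Let $p_x$ be the trivial coset at site $x$. At each site add two copies of $A$. Place each coset in the first copy immediately below the corresponding point, and each coset in the second immediately above it. Within cosets, use a fixed right-invariant order on $A$.

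Let $Z$ be the union of the resulting ordered $A$-sets, in order of their sites. Let $O\subset Z$ be the union of the added copies. Then $X=O\times_AF$ is a free $F$-set.

**Lemma 5.1.** *There are an $F$-invariant order on $X$ and a monotone $A$-equivariant map $\pi:X\to Z$, extending the identity on $O$, with the following property. Let $x$ be even if $\delta=1$ and odd if $\delta=-1$. Then $t^\delta$ maps $\pi^{-1}\big((p_{x-1},p_{x+1})\big)$ onto $\pi^{-1}(p_x)$.*

*Proof.* Write points in reduced form $o\,t^{\delta_1}g_1\cdots t^{\delta_h}g_h$, and induct on $h$. If $\zeta t^\delta g$ is reduced, then $\pi(\zeta)\in(p_{x-1},p_{x+1})$ for a unique $x$ of the stated parity. Set $\pi(\zeta t^\delta g)=p_xg$. This does not depend on the reduced form, because the edge groups fix the corresponding base points.

Compare points first by their images under $\pi$. If both have image $p_xg$, compare their translates by $g^{-1}t^{-\delta}$, which have shorter reduced forms. By induction this is a well-defined $A$-invariant total order.

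The letter $t$ maps $\pi^{-1}((p_{x-1},p_{x+1}))$ to $\pi^{-1}(p_x)$ for even $x$. It maps $\pi^{-1}(p_x)$ to $\pi^{-1}((p_{x-1},p_{x+1}))$ for odd $x$. These maps are increasing by definition, and both their domains and their ranges partition $X$ into consecutive intervals. So $t$ preserves the order. ∎

It follows that, as a point of $O$ next to some $p_x$ reads the reduced form of a relator, its site follows a path of our configuration. The site changes only when a corner is passed, and the sign of the corner gives the direction.

*Proof of Proposition 2.4.* The pivot of an ear will be the letter $a^{\pm1}$ between its two descents. The gates are the subwords of length $4\kappa+1$ centred on the pivots. They lie well inside the ears, since $N\gg\kappa$.

Cut each relator at its two pivots. We lift each of the two remaining segments to $X$ by prescribing its position just after the letter $t^{-1}$ which follows the preceding ear in the reduced form. Let $o_x^+$ and $o_x^-$ denote points of $O$ in the cosets immediately above and below $p_x$. We prescribe the following positions.

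| | after the first ear | after the second ear |
|---|---|---|
| $\beta_0$ | $o^+_{x_1-1}$ | $o^-_{x_2+1}$ |
| $\beta_1$ | $o^-_{x_1+1}$ | $o^+_{x_2+P-1}$ |

Obtain $\beta_{j+2}$ from $\beta_j$ by shifting sites by $P$. There are infinitely many choices for each $o_x^\pm$, and $X$ is free, so we can make all these lifts disjoint. Each sequence $\beta_j(i)$ is increasing and unbounded.

Use Lemma 5.1 to read backwards from the prescribed positions, and (4.1) to read forwards. From both directions, $\beta_0$ and $\beta_1$ enter the first ear in $\pi^{-1}(p_{x_1})$. Likewise $\beta_1$ and $\beta_2$ enter the second ear in $\pi^{-1}(p_{x_2+P})$. Close up each $\beta_j$ by two new edges carrying the pivot letters, and call the resulting graph $\Gamma$.

Consider an ear at a site $x$, and let $\bar\pi$ be $\pi$ followed by the map to $Y_x$. For a position $i$ in the core, let $y(i)$ be the corresponding vertex of the ear's loop in $Y_x$. Let $j(i)$ be the current exponent sum of $t$, measured from the bottom of the window. The two cycles passing through this ear at site $x$ lie, at position $i$, in the interval
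$$E_i=\bar\pi^{-1}(y(i))\,t^{j(i)} .$$

*We claim that for $i$ in the gate, $E_i$ contains no other vertex of $\Gamma$.*

Any vertex of $\Gamma$ has the form $oh$, where $o\in O$ is at an odd site and $h$ is a power of $t$ times a subword of a cyclic word in $R^{\pm1}$. Suppose $oh\in E_i$, and put $ht^{-j(i)}$ in reduced form by the window procedure. Since $y(i)\ne p$, this form ends with an element of $A$ spelled by the last letters of $L$ in $h$. That element labels a reduced path in $Y_x$ from $p$ to $y(i)$.

Apart from attached trees, the component of $p$ in $Y_x$ consists of the loops generating $C_+$ and the loops of the ears. By (SC), the descents in these ears separate from one another within $\kappa$ letters of their start. Also, (SC) bounds the powers of $t$ in a relator by $\kappa$. As descents have length at least $N$, the path must finish by following our ear's loop, in one direction or the other, for at least $\kappa$ letters of $F$.

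By (SC) again, the vertex $oh$ lies on a cycle of the same relator, at a position $i'$ in the same ear with $y(i')=y(i)$. A non-zero power of $t$ moves $\bar\pi^{-1}(y(i))$ into fibres of base points, hence off itself. So $j(i')=j(i)$, and $i'=i$. Only two cycles are at site $x$ at this position, which proves the claim.

The claim is the gate condition of Definition 2.2. It also shows that $\Gamma$ is an ordered graph. Indeed, in $X$ the pivot letter maps the interval $E_i$ before the pivot onto the interval $E_{i+1}$ after it. The two new edges join these intervals in the correct order, and no other vertex lies in either. Thus $\Gamma$ is a gated system. ∎

## 6. No actions on the line or the circle

Let $F^{\rm ev}$ be the subgroup of words of even length, and let $G^{\rm ev}$ be its image in $G$. The next statement plays the role of the deterministic criterion for property FA in [CM25].

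**Proposition 6.1.** *For large $\ell$ there is a collection $\mathcal V$ of at most $e^{C\ell}$ sets of cyclically reduced words of length $\ell$, each containing a proportion at least $c$ of all such words, with the following property. If $R$ meets every member of $\mathcal V$, then every orientation-preserving action of $G^{\rm ev}$ on the circle is trivial.*

*Proof of Theorem 1.3(2).* The probability that $R$ misses a member of $\mathcal V$ is at most $e^{C\ell}(1-c)^k$. This tends to $0$ when $k$ is at least a large multiple of $\ell$.

Suppose $R$ meets every member. Then $G^{\rm ev}$ has no quotient of order two, as this would act by rotations. So every action of $G^{\rm ev}$ on the circle preserves orientation, and is trivial. Finally, $[G:G^{\rm ev}]\le2$, and actions on the line extend to the circle. ∎

We will use the following result.

**Theorem 6.2** ([DKNP13]; see also [DNR14, §4.4]). *Let a group act on $\mathbb R$ by increasing homeomorphisms with no global fixed point. Let $\mu$ be a symmetric probability measure on the group with finite generating support. Then the group has an action of the same kind in which $\sum_g\mu(g)\,xg=x$ for all $x$.*

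A *balanced family of period* $\varpi\in(0,\infty]$ consists of increasing homeomorphisms $\alpha_s$ of $\mathbb R$, for $s\in S^\pm$, such that
$$\sum_s\alpha_s(x)=\sum_s\alpha_s^{-1}(x)=2mx .$$
If $\varpi$ is finite, they must commute with translation by $\varpi$. Write $\|x\|$ for the distance from $x$ to $\varpi\mathbb Z$, or for $|x|$ if $\varpi=\infty$.

A word $s_1s_2\cdots$ has a *trajectory* $x_0=0,x_1,x_2,\dots$. Step $i$ applies $\alpha_{s_i}$ if $i$ is odd, and $\alpha_{s_i^{-1}}^{-1}$ if $i$ is even. Thus reading $s^{-1}$ undoes reading $s$.

The family is *normalized* if all steps have length at most $C$ and, at every point and for either parity, two of the $2m$ possible images are at $\|\cdot\|$-distance at least $c$. In particular $\varpi\ge c$.

**Lemma 6.3.** *If $G^{\rm ev}$ has a non-trivial orientation-preserving action on the circle, then there is a normalized balanced family for which the trajectories of all relators end at the same point modulo $\varpi$.*

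*Proof.* Let $\mu$ be the law of $ss'^{-1}$ for independent uniform letters $s,s'$. If the action has a global fixed point, apply Theorem 6.2 to a component of the complement of the fixed set, and put $\varpi=\infty$.

Otherwise, pass to a semiconjugate action which is minimal or is a non-trivial action by rotations [Ghy01]. In the minimal case a stationary measure has no atoms and has full support. So in both cases we may assume that Lebesgue measure is $\mu$-stationary. Lift to an action of the free group $F^{\rm ev}$ on $\mathbb R$. Stationarity makes $\sum_g\mu(g)(xg-x)$ constant. Integrating over a period and using the symmetry of $\mu$ shows that the constant is zero.

Fix a letter $s_0$, and let $\gamma_s$ be the map given by $ss_0^{-1}$. Put
$$\psi=\frac1{2m}\sum_s\gamma_s^{-1},\qquad\alpha_s=\psi\circ\gamma_s .$$
This family is balanced, and on even words its trajectories follow the action. For relators $r,r'$, the even word $rr'^{-1}$ is trivial in $G$. So their trajectories have the same endpoint modulo $\varpi$.

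Each $\alpha_s^{\pm1}$ is $2m$-Lipschitz, being a summand of $2mx$ among increasing functions. As in [DKNP13], consider
$$\mathcal A(x)=\sum_s\int_{\alpha_s^{-1}(x)}^x(\alpha_s(y)-x)\,dy .$$
Its derivative is $\sum_s(\alpha_s(x)+\alpha_s^{-1}(x)-2x)=0$. By the Lipschitz bounds, the $s$-th term is comparable to each of $(\alpha_s^{\pm1}(x)-x)^2$. Hence the longest step at any point is comparable to the constant $\sqrt{\mathcal A}$.

If $\varpi<\infty$, we may add $(n_s-\bar n)\varpi$ to $\alpha_s$, where the $n_s$ are integers with mean $\bar n$. This preserves balance and the condition on endpoints. Choose the $n_s$ so that $\mathcal A$ is within a factor two of its infimum, which is positive because the action is non-trivial. In all cases, rescale so that $\mathcal A=1$.

If all the images $\alpha_s(x)$ were very close modulo $\varpi$, another choice of the $n_s$ would make $\mathcal A$ much smaller. (For $\varpi=\infty$, balance makes $\mathcal A$ itself small.) The Lipschitz bounds give the same conclusion for the inverses. So the family is normalized. ∎

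Fix a normalized family, and put $\Lambda=\min(\varpi,\sqrt\ell)$ and $\rho=1/(2m-1)$. For a random reduced word let $\Delta_i=x_i-x_{i-1}$. At any point the $2m$ possible steps sum to zero, and the forbidden step is $-\Delta_i$. So, conditionally on the first $i$ letters,
$$\mathbb E\,\Delta_{i+1}=\rho\Delta_i,\qquad c\le\mathbb E\,\Delta_{i+1}^2,\qquad|\Delta_{i+1}|\le C. \tag{6.1}$$

**Lemma 6.4.** *There is $c_0>0$, depending only on $m$, such that for every $y$, with probability at least $c_0$ a random reduced word of length $\ell$ is cyclically reduced and has $\|x_\ell-y\|\ge c_0\Lambda$.*

*Proof.* Let $K_0$ be a large constant, and suppose first that $\Lambda\le K_0$. Fix the first $\ell-3$ letters. Suppose that all endings which make the word cyclically reduced finish within $\delta$ of $y$, in $\|\cdot\|$.

Any two allowed first letters of an ending have a common continuation. So they lead to points within $C\delta$ of each other, by the Lipschitz bounds. Given any two letters $s,s'$, there are allowed endings $s_1ss_3$ and $s_1s's_3$, since each choice excludes at most three letters. So all $2m$ images of one of these points are within $C\delta$ of each other. Normalization gives $\delta\ge c$, which settles this case.

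Now suppose $\Lambda>K_0$. Let $h=\lfloor\eta\Lambda^2\rfloor$ for a small constant $\eta$, and condition on the first $\ell-1-h$ letters. Put $U=x_{\ell-1}-x_{\ell-1-h}$.

By (6.1), the terms $\Delta_{i+1}-\rho\Delta_i$ are bounded martingale differences, and their sum is $(1-\rho)U+O(1)$. Their variances are $\mathbb E\Delta_{i+1}^2-\rho^2\mathbb E\Delta_i^2$, which total at least $ch-O(1)$. So for an independent copy $U'$,
$$ch\le\mathbb E(U-U')^2\le Ch,\qquad\mathbb E(U-U')^4\le Ch^2 .$$

Choose $\eta$ small and then $K_0$ large. The Paley–Zygmund and Chebyshev inequalities give $c\sqrt h\le|U-U'|\le\Lambda/2$ with probability at least $c$. On this event, one of the two endpoints is at $\|\cdot\|$-distance at least $c\sqrt h/2$ from $y$. The last letter moves the point by $O(1)$, and makes the word cyclically reduced with probability at least $2/3$. ∎

*Proof of Proposition 6.1.* Take a normalized family and a point $y$. For a small constant $\theta$, choose a mesh $\delta$ between $\theta\Lambda/2\ell$ and $\theta\Lambda/\ell$, dividing $\varpi$ if $\varpi\le\sqrt\ell$. Round every step down, or every step up, to the grid $\delta\mathbb Z$. By monotonicity, the resulting trajectories satisfy $x_i^-\le x_i\le x_i^+$.

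The Lipschitz bounds show that the rounded increments satisfy the first equation of (6.1) with error $O(\delta)$. Hence $|\mathbb Ex_\ell^\pm|\le C\delta\ell$. Also $x_i^\pm$ differs by $O(1+\delta\ell)$ from a martingale with bounded increments. By Markov's and Kolmogorov's inequalities,
$$\mathbb P\big(x_\ell^+-x_\ell^->c_0\Lambda/2\big)\le C\theta/c_0,\qquad\mathbb P\big(\max_i|x_i^\pm|>K\sqrt\ell\big)\le C/K^2$$
for large $K$. Fix $\theta$ and $K$ so that these probabilities total at most $c_0/2$.

Mark the closed grid cells containing a point congruent to $y$ modulo $\varpi$. Let $V$ be the set of cyclically reduced words for which $[x_\ell^-,x_\ell^+]$ meets no marked cell. If $\varpi>\sqrt\ell$, require also that both rounded trajectories stay in $[-K\sqrt\ell,K\sqrt\ell]$. By Lemma 6.4, $V$ contains a proportion at least $c_0/2$ of the cyclically reduced words. No word of $V$ has a trajectory ending at $y$ modulo $\varpi$.

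Let $\mathcal V$ be the collection of all sets $V$ obtained in this way. Such a set is determined by the rounded maps and the marked cells, measured in grid units, on one period or on $[-K\sqrt\ell,K\sqrt\ell]$. Either range has $O(\ell)$ grid points, and each step has length $O(\ell)$ in grid units. There are only $e^{O(\ell)}$ monotone maps and markings of this size. So $|\mathcal V|\le e^{C\ell}$.

Finally, suppose $G^{\rm ev}$ has a non-trivial orientation-preserving action on the circle. Take the family from Lemma 6.3, and let $y$ be the common endpoint of the relators. The corresponding set $V\in\mathcal V$ contains no relator. ∎

## References

[CM25] E. Clement and J. M. Mackay. Property FA for random $\ell$-gonal groups. arXiv:2505.07424, 2025.

[DGP11] F. Dahmani, V. Guirardel and P. Przytycki. Random groups do not split. *Math. Ann.* 349, 2011.

[DKNP13] B. Deroin, V. Kleptsyn, A. Navas and K. Parwani. Symmetric random walks on $\mathrm{Homeo}^+(\mathbb R)$. *Ann. Probab.* 41, 2013.

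[DNR14] B. Deroin, A. Navas and C. Rivas. *Groups, Orders, and Dynamics.* arXiv:1408.5805, 2014.

[Ghy01] É. Ghys. Groups acting on the circle. *Enseign. Math.* 47, 2001.

[Gro93] M. Gromov. Asymptotic invariants of infinite groups. In *Geometric Group Theory*, vol. 2. Cambridge University Press, 1993.

[Li02] T. Li. Laminar branched surfaces in 3-manifolds. *Geom. Topol.* 6, 2002.

[LS77] R. C. Lyndon and P. E. Schupp. *Combinatorial Group Theory.* Springer, 1977.

[LW17] L. Louder and H. Wilton. Stackings and the $W$-cycles conjecture. *Canad. Math. Bull.* 60, 2017.

[Oll05] Y. Ollivier. *A January 2005 Invitation to Random Groups.* Ensaios Matemáticos 10, 2005.

[Opp26] I. Oppenheim. The property (T) threshold for random groups and Banach fixed point properties. arXiv:2609.21255, 2026.

[Orl17] D. Orlef. Random groups are not left-orderable. *Colloq. Math.* 150, 2017.

[SS08] R. Sun and J. M. Swart. The Brownian net. *Ann. Probab.* 36, 2008.

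[SSS09] E. Schertzer, R. Sun and J. M. Swart. Special points of the Brownian net. *Electron. J. Probab.* 14, 2009.

[TW98] B. Tóth and W. Werner. The true self-repelling motion. *Probab. Theory Related Fields* 111, 1998.
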